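\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathscr{X}}
\newcommand{\cY}{\mathscr{Y}}
\newcommand{\cZ}{\mathscr{Z}}
\newcommand{\Sk}{\mathrm{Sk}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\Supp}{\mathrm{Supp}\,}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\sss}{\par\medskip\noindent\refstepcounter{equation}\textbf{(\theequation)}\ }

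\begin{document}

\title[Connectedness of the Kontsevich-Soibelman skeleton]{A direct proof of the connectedness theorem for the Kontsevich-Soibelman skeleton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\omega$ be a non-zero canonical form on a smooth and proper variety $X$ over a complete discretely valued field of residue characteristic zero. Musta\c{t}\u{a} and Nicaise proved that the Kontsevich-Soibelman skeleton of $(X,\omega)$ is connected if $X$ has geometric genus one. We give a short proof that uses no vanishing or torsion-freeness theorem and no algebraic approximation. It attaches a canonical form to each connected component of the skeleton, and thereby shows that the number of components never exceeds the geometric genus.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The skeleton of a canonical form}
Let $X$ be a smooth and proper variety over $K=k(\!(t)\!)$, where $k$ has characteristic zero. A non-zero canonical form $\omega$ on $X$ assigns a weight to every divisorial point of the Berkovich space $X^{\an}$. The closure of the set of divisorial points of least weight is the skeleton $\Sk(X,\omega)$. It first appeared in the work of Kontsevich and Soibelman on mirror symmetry \cite[\S6.6]{KS}, and the general definition is due to Musta\c{t}\u{a} and Nicaise \cite{MN}.

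\subsection{The work of Musta\c{t}\u{a} and Nicaise}
The connectedness theorem \cite[5.3.3 and 5.3.4]{MN} states that $\Sk(X,\omega)$ is connected when the geometric genus $p_g(X)$ equals one. Its proof rests on Koll\'ar's torsion-free theorem \cite{Ko}, in a version with a fractional boundary. That theorem concerns varieties over a field, and it is transported to $k[\![t]\!]$ by spreading out and Greenberg approximation. A further log resolution then takes care of the zeroes of $\omega$.

Torsion-freeness has since been established for much more general schemes by Murayama \cite{Mu}, again by approximation. When $X$ is projective with trivial canonical sheaf, connectedness also follows from the finer results that Nicaise--Xu \cite{NX} and Koll\'ar--Nicaise--Xu \cite{KNX} obtained from the Minimal Model Program.

\subsection{Cutting the form into pieces}
We will prove that $\Sk(X,\omega)$ has at most $p_g(X)$ connected components (Theorem \ref{thm-main}). The connectedness theorem, in its full generality, is the case $p_g(X)=1$ (Corollary \ref{cor-main}).

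The idea is easiest to see on a semi-stable model with special fiber $Y$. After scaling, $\omega$ restricts to a non-zero section of the dualizing sheaf of $Y$. The vertices and edges of the skeleton correspond to the components and double loci of $Y$ on which this section is not identically zero. Hence we may keep the section on the part of $Y$ belonging to one connected component of the skeleton, and replace it by zero elsewhere. The pieces obtained in this way lift to linearly independent canonical forms on $X$. For a model that is not semi-stable, we do the same on an explicit Kummer cover and average over the Galois group.

The whole argument takes place over $k[\![t]\!]$, and the zero divisor of $\omega$ may be arbitrarily singular. We do not need the semi-stable reduction theorem or mixed Hodge theory. Apart from the existence of a normal crossings model, we use only textbook results: Bertini's theorem, Serre duality, GAGA, the theorem on formal functions, and Hodge symmetry on a projective manifold.

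\subsection{The origin of the tools}
The individual tools are classical. The cover is an instance of Kawamata's covering trick \cite[Theorem 17]{Ka}, and the lifting argument is that of Du Bois and Jarraud \cite{DJ}. Passing to a semi-stable cover is a familiar step in the study of direct images of dualizing sheaves; see for instance \cite{Fu}. Proving connectedness by lifting a locally constant function is the strategy of \cite{MN}, where it is traced back to Shokurov and Koll\'ar. Our observation is that the first two tools apply directly over a power series ring, and that they already suffice. We include proofs of both.

\subsection{Structure of the paper}
In Section \ref{sec-skel} we recall the definitions and reprove the description of the skeleton from \cite[4.5.5]{MN}, using only weights of divisorial points. Section \ref{sec-ss} contains the lifting property and the construction of the cover. The theorem is proven in Section \ref{sec-conn}. No result of \cite{MN} is assumed.

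\subsection{Notation}
\sss Let $R$ be a complete discrete valuation ring with fraction field $K$ and residue field $k$ of characteristic zero. We fix an isomorphism $R\cong k[\![t]\!]$. Throughout, $X$ is a connected smooth proper $K$-scheme of dimension $n$ with function field $F$, and $\omega$ is a non-zero element of $H^0(X,\omega_{X/K})$. The dimension of this $K$-vector space is $p_g(X)$.

\sss \label{sss-can} We use the standard properties of relative canonical sheaves for morphisms of finite type between regular schemes \cite[\S6.4]{Liu}. In particular, if $h\colon \cX'\to\cX$ is a generically \'etale morphism of regular integral flat $R$-schemes of finite type, then $\omega_{\cX'/R}=(h^*\omega_{\cX/R})(K_{\cX'/\cX})$, where the Jacobian divisor $K_{\cX'/\cX}$ is effective. If $h$ is finite, then $K_{\cX'/\cX}=\sum_P(e_P-1)P$, with $e_P$ the ramification index along the prime divisor $P$. If $h$ blows up a regular center of codimension $c$, then $K_{\cX'/\cX}$ is $c-1$ times the exceptional divisor.

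\section{The Kontsevich-Soibelman skeleton}\label{sec-skel}

\subsection{Divisorial and monomial points}
\sss By a \emph{valuation} we mean a real valuation on $F$ that extends the $t$-adic valuation on $K$. With the topology of pointwise convergence, the valuations form a Hausdorff space, namely the subspace of birational points of $X^{\an}$.

A \emph{model} is a regular flat separated $R$-scheme $\cX$ of finite type with generic fiber $X$. It is an \emph{$sncd$-model} if $\cX_k=\sum_{i\in I}N_iE_i$ has strict normal crossings. If a valuation $v$ has a center on $\cX$ and $D$ is a divisor on $\cX$, then $v(D)$ is the value of $v$ on a local equation of $D$ at the center. This extends linearly to $\Q$-divisors. Viewing $\omega$ as a rational section of $\omega_{\cX/R}$, we set
$$W_{\cX}=\dv_{\cX}(\omega)+(\cX_k)_{\red}.$$

\sss \label{sss-def} A valuation is \emph{divisorial} if it is of the form $v_i=\ord_{E_i}/N_i$ for a component $E_i$ of the special fiber of some model $\cX$. Its \emph{weight} is $\wt_\omega(v_i)=v_i(W_{\cX})$. This does not depend on $\cX$, since $v_i$ determines $\cX$ near the generic point of $E_i$. The \emph{skeleton} $\Sk(X,\omega)$ is the closure, in the space of valuations, of the set of divisorial valuations of minimal weight.

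These notions are birational invariants. Indeed, if $U\subset X$ is open and dense, one passes between models of $X$ and of $U$ by removing the closure of $X\smallsetminus U$, or by gluing in $X$.

\sss \label{sss-mon} Let $\cX$ be an $sncd$-model. A \emph{stratum} is a connected component $Z$ of $\bigcap_{j\in J}E_j$, for some non-empty $J\subset I$. Let $\xi$ be its generic point and let $z_j$ be a local equation for $E_j$ at $\xi$. By Cohen's theorem, $\widehat{\cO}_{\cX,\xi}\cong\kappa(\xi)[\![z_j:j\in J]\!]$. For $\alpha\in\R^J_{\geq0}$ with $\sum N_j\alpha_j=1$, the \emph{monomial valuation} $v_\alpha$ sends $\sum c_\beta z^\beta$ to $\min\{\alpha\cdot\beta : c_\beta\neq0\}$.

Let $f\in\cO_{\cX,\xi}$ be non-zero, and let $S$ be the finite set of exponents of its series that are minimal for the product order. By faithful flatness of completion we can write $f=\sum_{\beta\in S}u_\beta z^\beta$ with $u_\beta\in\cO_{\cX,\xi}$, and comparing coefficients shows that the $u_\beta$ are units. For every finite sum of distinct monomials with unit coefficients, we have
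\begin{equation}\label{eq-mon}
v_\alpha\Big(\sum_{\beta\in S}u_\beta z^\beta\Big)=\min_{\beta\in S}\alpha\cdot\beta .
\end{equation}
So $v_\alpha$ is independent of all choices and continuous in $\alpha$. The valuations $v_\alpha$ therefore form a compact connected set $\sigma_Z$, in which the \emph{rational} points, those with $\alpha\in\Q^J$, are dense. We put $\Sk(\cX)=\bigcup_Z\sigma_Z$.

If some $\alpha_j$ vanish, then collecting terms in \eqref{eq-mon} shows that $v_\alpha$ is the monomial valuation given by the non-zero $\alpha_j$ on the corresponding stratum $Z'\supset Z$. Its center is the generic point of $Z'$. In particular, $\sigma_Z$ contains $v_j$ for every $j\in J$.

\subsection{Computing the skeleton on a model}

\begin{lemma}\label{lem-weight}
Let $\cX$ be an $sncd$-model. The rational points of $\Sk(\cX)$ are divisorial. Every divisorial valuation $v$ with a center on $\cX$ satisfies $\wt_\omega(v)\geq v(W_{\cX})$, with equality if and only if $v\in\Sk(\cX)$.
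\end{lemma}

\begin{proof}
We follow Zariski's method of blowing up centers; compare \cite[2.45]{KM}. Let $v$ be a rational point of $\Sk(\cX)$, or a divisorial valuation with a center on $\cX$. In both cases $v$ is discrete. Suppose that its center $\xi$ has codimension $c$ and lies on $r\leq c$ components of $\cX_k$, with local equations $z_1,\dots,z_r$. If $c=1$, then $v$ is one of the $v_i$ and there is nothing to prove.

Let $c\geq2$. After removing a closed subset of $\cX_k$ that misses $\xi$, we may assume that $\overline{\{\xi\}}$ is regular and lies on all components of $\cX_k$. Its blow-up $h\colon\cX_1\to\cX$ is an $sncd$-model, and the exceptional divisor $G$ satisfies $v(G)>0$. The reduced special fiber of $\cX_1$ is $h^*(\cX_k)_{\red}-(r-1)G$, so that
$$W_{\cX_1}=h^*W_{\cX}+(c-r)G.$$

If $c>r$, then $v(W_{\cX_1})>v(W_{\cX})$, and $v\notin\Sk(\cX)$ because $\xi$ is not the generic point of a stratum.

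If $c=r$, then $v(W_{\cX_1})=v(W_{\cX})$, and we claim that $v\in\Sk(\cX)$ if and only if $v\in\Sk(\cX_1)$. Say that $\alpha_1$ is the least of the numbers $\alpha_j=v(z_j)$. Then $v$ is centered in the chart with coordinates $z_1,z_2/z_1,\dots,z_r/z_1$; let $\alpha'$ be the tuple of its values on these coordinates. By \eqref{sss-mon}, the two conditions read $v=v_\alpha$ and $v=v_{\alpha'}$. The change of coordinates takes distinct monomials to distinct monomials, so $v_\alpha=v_{\alpha'}$ by \eqref{eq-mon}. This proves the claim.

Thus the assertions for $(\cX_1,v)$ imply those for $(\cX,v)$, and it remains to see that repeated blowing up reaches $c=1$. For a rational point of $\Sk(\cX)$ we have $c=r$ at each step, and the positive number $v((\cX_k)_{\red})$ drops by $(r-1)v(G)$. If $v$ is given by a component $E$ on a model $\cZ$, then $v(\dv_{\cX}(\omega))$ grows by $(c-1)v(G)$ at each step. It never exceeds $v(\dv_{\cZ}(\omega))$, since $\cZ\dashrightarrow\cX$ is defined at the generic point of $E$ and has effective Jacobian divisor there. As $v$ is discrete, the process stops in both cases.
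\end{proof}

\sss \label{sss-D} Now let $\cX$ be a proper $sncd$-model. Write $\mu_i$ for the multiplicity of $E_i$ in $W_{\cX}$, and set
$$\lambda=\min_{i\in I}\frac{\mu_i}{N_i},\qquad D=W_{\cX}-\lambda\cX_k.$$
The $\Q$-divisor $D$ is effective, because $\omega$ has no poles on $X$. We call a stratum \emph{essential} if it is not contained in $\Supp D$. Thus $E_i$ is essential exactly when $\mu_i/N_i=\lambda$.

\begin{prop}\label{prop-skel}
The skeleton $\Sk(X,\omega)$ is the union of the sets $\sigma_Z$ with $Z$ essential. In particular, it is non-empty.
\end{prop}

\begin{proof}
This union is the set $\Sigma=\{v\in\Sk(\cX) : v(D)=0\}$. By Lemma \ref{lem-weight}, a divisorial valuation $v$ satisfies $\wt_\omega(v)\geq\lambda+v(D)\geq\lambda$, and it has weight $\lambda$ if and only if it lies in $\Sigma$. The set $\Sigma$ is non-empty and compact, and its rational points are dense and divisorial.
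\end{proof}

\section{Semi-stable schemes}\label{sec-ss}

\subsection{Lifting canonical forms}
\sss We call a flat projective $R$-scheme $\cY$ \emph{semi-stable} if $Y=\cY_k$ is a sum of effective Cartier divisors $Y_i$, any $p+1$ of which intersect in a smooth $k$-scheme of pure dimension $n-p$, for all $p\geq 0$. These intersections may be empty or disconnected. We write $Y^{(p)}$ for their disjoint union. The scheme $\cY$ is regular, and we have the usual Mayer--Vietoris resolution
\begin{equation}\label{eq-MV}
0\to\cO_Y\to\cO_{Y^{(0)}}\to\cO_{Y^{(1)}}\to\cdots .
\end{equation}

\begin{prop}\label{prop-lift}
If $\cY$ is semi-stable, then every global section of $\omega_{\cY/R}|_Y$ lifts to a global section of $\omega_{\cY/R}$.
\end{prop}

\begin{proof}
The sheaf $\omega_{\cY/R}$ restricts to the dualizing sheaf on both fibers. By Serre duality, $H^0(\cY,\omega_{\cY/R})$ is a free $R$-module of rank $h^n(\cY_K,\cO)$. Its reduction modulo $t$ injects into $H^0(Y,\omega_{\cY/R}|_Y)$, which has dimension $h^n(Y,\cO)$. So it suffices to prove that
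\begin{equation}\label{eq-hn}
h^n(Y,\cO)=h^n(\cY_K,\cO).
\end{equation}
The equations of $\cY$ and the $Y_i$ involve finitely many power series, so they are defined over $k_0[\![t]\!]$ for a countable subfield $k_0\subset k$. Embed $k_0$ in $\C$. The faithfully flat extensions $k_0[\![t]\!]\to k[\![t]\!]$ and $k_0[\![t]\!]\to\C[\![t]\!]$ affect neither semi-stability nor \eqref{eq-hn}. Hence we may assume that $k=\C$.

We first show that $H^q(Y(\C),\C)\to H^q(Y,\cO)$ is surjective for all $q$; here we use GAGA to compute coherent cohomology analytically. By \eqref{eq-MV} and its analog for the constant sheaf, this map is induced by the projection
$$\big(A^\bullet(Y^{(\bullet)}),d\big)\to\big(A^{0,\bullet}(Y^{(\bullet)}),\bar\partial\big)$$
of double complexes of smooth forms. On a projective manifold, antiholomorphic forms are closed, and every Dolbeault class of type $(0,q)$ has a unique antiholomorphic representative. So the antiholomorphic forms on the $Y^{(p)}$ make up a double subcomplex of the source, whose map to the target is a quasi-isomorphism for each fixed $p$, and hence on total complexes. This gives the surjectivity.

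The projective $\C$-schemes $\cY\times_R R/(t^m)$ all have the same space of complex points, and their structure sheaves contain the constants. By GAGA and the theorem on formal functions, our surjection factors as
$$H^q(Y(\C),\C)\to\varprojlim_m H^q(\cY,\cO/t^m\cO)=H^q(\cY,\cO)\to H^q(Y,\cO).$$
Thus the last arrow is surjective for all $q$, and the long exact sequence for multiplication by $t$ yields
$$0\to H^n(\cY,\cO)\xrightarrow{\ t\ }H^n(\cY,\cO)\to H^n(Y,\cO)\to0.$$
So $H^n(\cY,\cO)$ is free of rank $h^n(Y,\cO)$, which proves \eqref{eq-hn}.
\end{proof}

\subsection{A semi-stable cover}

\begin{prop}\label{prop-cover}
Let $\cX$ be a projective $sncd$-model, let $N$ be a common multiple of the $N_i$, and set $R'=k[\![s]\!]$ with $s^N=t$. There is a finite Galois extension $F'/F$ containing $s$ such that the normalization $\pi\colon\cX'\to\cX$ in $F'$ is semi-stable over $R'$, with special fiber $\sum_i E'_i$, where $E'_i=\pi^{-1}(E_i)_{\red}$.
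\end{prop}

\begin{proof}
Take a divisor $M$ on $\cX$ such that all the $NM-N_iE_i$ are very ample. For $i\in I$ and $0\leq j\leq n$, choose $H_{ij}\in|NM-N_iE_i|$ such that, at each closed point of $\cX$, the equations of those $E_i$ and $H_{ij}$ that pass through it are part of a regular system of parameters. To do so, choose the hyperplanes one at a time over the infinite field $k$, applying Bertini's theorem to the strata and their intersections with the earlier choices, and lift them to $R$. Pick $f_{ij}\in F$ with
$$\dv(f_{ij})=N_iE_i+H_{ij}-NM,$$
and let $F'$ be the splitting field of the polynomials $T^N-t$ and $T^N-f_{ij}$.

Then $\pi$ is finite, so $\cX'$ is flat and projective over $R'$. Since normalization commutes with \'etale base change, we can check the remaining conditions over the strict henselization $A$ of $\cX$ at a closed point $x$. Let $z_i,h_{ij}\in A$ be equations of $E_i$ and $H_{ij}$, taken to be $1$ if the divisor misses $x$. The ring $A$ contains all $N$-th roots of its units. So, modulo $N$-th powers in $\mathrm{Frac}(A)$,
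$$t\equiv\prod_i z_i^{N_i},\qquad f_{ij}\equiv z_i^{N_i}h_{ij}.$$
As $\dim A=n+1$ and $x\in\cX_k$, for each $i$ at least one $h_{ij}$ equals $1$. Hence the splitting field over $\mathrm{Frac}(A)$ is generated by roots $w_i=z_i^{N_i/N}$ and $h_{ij}^{1/N}$ of those $z_i$ and $h_{ij}$ that vanish at $x$.

Adjoining to $A$ these roots of distinct parameters gives a regular local ring, finite over $A$, in which the roots are again part of a regular system of parameters. This ring is therefore the normalization of $A$ in the splitting field. In it, $E_i'$ has equation $w_i$, and $s$ is a unit times $\prod w_i$. Regular $k$-schemes of finite type are smooth, so the result follows.
\end{proof}

\section{The connectedness theorem}\label{sec-conn}

\subsection{Counting connected components}

\begin{theorem}\label{thm-main}
Let $K$ be a complete discretely valued field of residue characteristic zero, let $X$ be a connected smooth proper $K$-scheme, and let $\omega$ be a non-zero canonical form on $X$. Then $\Sk(X,\omega)$ has at most $p_g(X)$ connected components.
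\end{theorem}

\begin{proof}
The skeleton and the geometric genus are birational invariants. By Chow's lemma and resolution of singularities \cite{Hi}, we may thus assume that $X$ has a projective $sncd$-model $\cX$. Take $\lambda$ and $D$ as in \eqref{sss-D}, and $\pi\colon\cX'\to\cX$ as in Proposition \ref{prop-cover}. Set $Y'=\dv(s)=\sum E_i'$.

By \eqref{sss-can}, we have $K_{\cX'/\cX}=\pi^*(\cX_k)_{\red}-Y'+B$, where $B=\sum(e_P-1)P$ is summed over the prime divisors $P$ not contained in $Y'$. Thus the divisor of $\pi^*\omega$, as a rational section of $\omega_{\cX'/R}$, is
$$D'+(\lambda N-1)Y',\qquad\text{where } D'=\pi^*D+B.$$
Now $\lambda N$ is an integer, $Y'$ is principal and $\omega_{R'/R}$ is trivial. So $D'$ is an effective, Galois-invariant divisor with integer coefficients, and
$$\cO_{\cX'}(D')\cong\omega_{\cX'/R'}.$$

Let $C$ be a connected component of $\Sk(X,\omega)$, and put $I_C=\{i\in I : v_i\in C\}$. By Proposition \ref{prop-skel}, this set is non-empty and $E_i$ is essential for all $i\in I_C$. If $i\in I_C$ and $j\notin I_C$, then $E_i\cap E_j\subset\Supp D$. Otherwise, $E_i\cap E_j$ would have an essential component $Z$, and $\sigma_Z$ would join $v_i$ to $v_j$ inside the skeleton. It follows that the canonical section $1$ of $\cO_{\cX'}(D')$ vanishes on the reduced scheme $E'_i\cap E'_j$.

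By \eqref{eq-MV}, there is therefore a section of $\cO_{\cX'}(D')|_{Y'}$ that equals the canonical section on $E_i'$ for $i\in I_C$, and equals zero on the other $E'_i$. By Proposition \ref{prop-lift}, it lifts to an element $f_C$ of $H^0(\cX',\cO(D'))\subset F'$. If $E_i$ is essential, then $D'$ misses the generic points of $E_i'$. At these points, $f_C$ is thus regular, with value
\begin{equation}\label{eq-values}
1\ \text{ if } i\in I_C,\qquad 0\ \text{ if } i\notin I_C.
\end{equation}
The Galois conjugates of $f_C$ have the same properties. Replacing $f_C$ by their average, we may assume that $f_C\in F$.

The form $f_C\,\omega$ is regular on $X$. Indeed, let $Q$ be a prime divisor on $X$, and let $P$ be a prime divisor above it. The inequality $\dv(f_C)+D'\geq0$ along $P$ reads
$$e_P\,\ord_Q(f_C\,\omega)+e_P-1\geq0,$$
which forces $\ord_Q(f_C\,\omega)\geq0$.

Finally, the forms $f_C\,\omega$ are linearly independent over $K$. A non-trivial relation $\sum a_Cf_C=0$ could be scaled so that all $a_C$ lie in $R$ and some $a_{C_0}$ equals $1$. Evaluating at the generic point of $E_i$, for some $i\in I_{C_0}$, would give $1=0$ by \eqref{eq-values}.
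\end{proof}

\begin{example}
The bound is attained for every $p_g\geq1$. Let $X$ be a curve with a semi-stable model whose special fiber is a chain of $g$ elliptic curves, so that $p_g(X)=g$. A choice of a non-zero regular $1$-form on each of these curves gives a section of the dualizing sheaf that vanishes exactly at the nodes. If $\omega$ lifts this section, then $\Sk(X,\omega)$ consists of $g$ points.
\end{example}

\subsection{Varieties of geometric genus one}

\begin{cor}[Musta\c{t}\u{a}--Nicaise]\label{cor-main}
In the situation of Theorem \ref{thm-main}, assume that $p_g(X)=1$. Then $\Sk(X,\omega)$ is connected. Moreover, for every proper $sncd$-model $\cX$ of $X$, the union of the essential components of $\cX_k$ is connected.
\end{cor}

\begin{proof}
The first assertion is a special case of Theorem \ref{thm-main}. Suppose that the union of the essential components splits into disjoint non-empty closed sets $S_1$ and $S_2$. If $Z$ is an essential stratum, then all the $E_j$ containing $Z$ are essential and lie in the same set $S_a$. So all points of $\sigma_Z$ have their center in $S_a$. By Proposition \ref{prop-skel}, the skeleton then splits into two disjoint non-empty compact sets, a contradiction.
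\end{proof}

\sss The essential skeleton $\Sk(X)$ of \cite[\S4.6]{MN} is the union of the skeleta of all non-zero pluricanonical forms on $X$. If $X$ is geometrically connected and $\omega_{X/K}$ is trivial, then each such form is $a\,\omega^{\otimes m}$ with $a\in K^\times$ and $m>0$, and its weight function is $m\,\wt_\omega+\ord_t(a)$. Hence $\Sk(X)=\Sk(X,\omega)$, and this space is connected as well.

\end{document}
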